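\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sm}{S_{J_m}}

\begin{document}

\title[On the Monoid and the Growth of the Automata $J_m$]{On the Monoid and
the Growth of the Reznykov--Sushchansky Automata: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20M35, 68Q70; Secondary 20M05, 11P82}
\keywords{Mealy automaton, normal form, intermediate growth, $m$-adic integers}

\begin{abstract}
We give a short proof of the results of Reznykov and Sushchansky on the
$3$-state Mealy automata $J_m$, $m\ge2$: the presentation of the monoid
defined by $J_m$, its growth series, and the growth rate
$n^{(1+o(1))\log n/(2\log m)}$. Any two normal forms are told apart by their
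values at two points. We also show that the term $o(1)$, absent from the
original statement, is necessary: the exact growth order is
$\left[n^{(\log n-2\log\log n)/(2\log m)}\right]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Milnor \cite{Milnor} asked whether a finitely generated group can grow faster
than every polynomial but slower than an exponential. Semigroups with this
property were found by Belyaev, Sesekin and Trofimov \cite{BST}, and groups by
Grigorchuk \cite{Grigorchuk}. Mealy automata supply very small examples: two
states and two symbols suffice for the growth order $[\exp\sqrt n]$
\cite{BRS}.

Much slower intermediate growth is exhibited by the automata $J_m$ of Reznykov
and Sushchansky \cite{RS}; the case $m=2$ had been announced in
\cite{Reznykov}. The core of \cite{RS} is a normal form for the monoid defined
by $J_m$. Its uniqueness is established there by a long induction with many
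cases, in which elements are restricted to subtrees and reduced again. The
independence of the defining relations is read from a description of the Cayley
graph, and the asymptotics rest on a theorem of Mahler \cite{Mahler}. We know of
no other proof of these results.

In this paper we argue with a single map, which erases the first non-zero digit
of an $m$-adic integer. It makes the relations evident, and it reduces the
uniqueness of the normal form to an evaluation at two points
(Proposition~\ref{prop:unique}). Altering this map proves that the relations
are independent. Restrictions to subtrees, the Cayley graph, multisection of
power series and Mahler's theorem are not used, nor is any lemma of \cite{RS}.

One statement of \cite{RS} cannot be proved as printed. Theorem~2.6 and
Corollary~2.7 there (we follow the arXiv version) give the growth order
$[n^{\log n/(2\log m)}]$. Their proof correctly finds the asymptotics of the
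\emph{logarithm} of the growth function, but then exponentiates this
equivalence. We prove the logarithmic statement, determine the exact growth
order, and show that it is strictly smaller than the printed one.

The relations, the normal form, the reducing algorithm and the count of normal
words by a power series are due to \cite{RS}. An $m$-adic description of the
generators is also noted there, although it is applied only to powers of the
adding machine. Bartholdi and Reznykov \cite{BR} describe another automaton
semigroup by an action on the integers. The recurrence \eqref{eq:rec} below
belongs to the theory of partitions into powers of $m$ (see \cite{Knuth} for
$m=2$), and the asymptotics of its solution are due to Mahler \cite{Mahler} and,
more precisely, to de Bruijn \cite{deBruijn}. We rederive what we need by the
classical comparison of lattice points with the volume of a simplex (see, for
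example, \cite{BegedDov}).

Section~\ref{sect:main} states the results and Section~\ref{sect:prelim} recalls
the definitions. The three groups of results are proved in
Sections~\ref{sect:semigroup}, \ref{sect:growth} and~\ref{sect:sequence}.
Section~\ref{sect:final} returns to the correction.

\section{Main results}\label{sect:main}

Fix $m\ge2$. The automaton $J_m$ has the alphabet $\{0,1,\dots,m-1\}$ and the
states $e,f_0,f_1$. The state $e$ acts identically on infinite words, and for a
symbol $i$ and an infinite word $u$
\begin{equation}\label{eq:automaton}
f_0(iu)=\begin{cases}0\,u,& i<m-1,\\ 0\,f_0(u),& i=m-1,\end{cases}
\qquad
f_1(iu)=\begin{cases}(i+1)\,u,& i<m-1,\\ 0\,f_1(u),& i=m-1.\end{cases}
\end{equation}
These transformations generate a monoid $\Sm$ with identity $e$. Products act
from right to left.

\subsection{Semigroup $\Sm$}

For $a\ge1$ and $k\ge0$ introduce the words
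\[
g_a=f_0f_1^{a-1},\qquad v_k=g_{m^k}\cdots g_m\,g_1 .
\]
We call $g_a$ a \emph{block}; its length is $a$. The next two statements contain
Theorem~2.1 and Corollary~2.2 of \cite{RS}.

\begin{theorem}\label{th:semigroup}
The monoid $\Sm$ is presented by the generators $f_0,f_1$ and the relations
\[
R_A(k,p):\ g_{pm^k}\,v_k=v_k,\qquad
R_B(k):\ g_{m^k}f_1^{m^{k+1}}v_k=f_1^{m^{k+1}}v_k,
\]
where $k\ge0$ and $1\le p<m$. None of these relations follows from the others,
and $\Sm$ has no finite presentation. The word problem for words of length at
most $n$ is solvable in time $O(n\log n)$.
\end{theorem}

\begin{corollary}\label{cor:rules}
A complete rewriting system for $\Sm$ is given by the rules
\begin{equation}\label{eq:rules}
g_{pm^k}f_1^{qm^{k+1}}w\ \longrightarrow\ f_1^{qm^{k+1}}w,
\qquad w=g_{p_km^k}\cdots g_{p_1m}\,g_1,
\end{equation}
where $k,q\ge0$, $1\le p<m$ and $p_1,\dots,p_k\ge1$.
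\end{corollary}

\subsection{Growth of $J_m$ and $\Sm$}

Let $\delta(n)$ and $\gamma(n)$ count the elements of $\Sm$ of length exactly
$n$ and at most $n$, respectively. The following are Theorem~2.3 and
Corollaries~2.4 and~2.5 of \cite{RS}.

\begin{theorem}\label{th:series}
The growth function of the automaton $J_m$ equals $\gamma$, and
\[
(1-X)^2\sum_{n\ge0}\gamma(n)X^n=(1-X)\sum_{n\ge0}\delta(n)X^n
=\sum_{k\ge0}\ \prod_{i=0}^{k-1}\frac{X^{m^i}}{1-X^{m^i}}.
\]
\end{theorem}

\begin{corollary}\label{cor:arith}
For $n\ge1$ the second difference $\delta(n)-\delta(n-1)$ of $\gamma$ counts the
representations $n=p_0+p_1m+\dots+p_km^k$ with $k\ge0$ and all $p_i\ge1$. For
$n\ge0$,
\begin{gather}
\delta(n+1)-\delta(n)=\delta(\lfloor n/m\rfloor),\label{eq:rec}\\
m\gamma(n)=\delta(m(n+1))-1.\label{eq:sum}
\end{gather}
\end{corollary}

The next two statements replace Theorem~2.6 and Corollary~2.7 of \cite{RS}. Put
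\[
V_k(z)=\frac{z^k}{k!\,m^{k(k-1)/2}},\qquad
\Phi(n)=n^{\frac{\log n-2\log\log n}{2\log m}}.
\]

\begin{theorem}\label{th:estimates}
If $k\ge3$ and $km^{k-1}\le n<(k+1)m^k$, then
\begin{equation}\label{eq:bounds}
\tfrac1{27}V_k(n)\le\delta(n)\le5V_k(n).
\end{equation}
Both $\log\delta(n)$ and $\log\gamma(n)$ equal $\log\Phi(n)+O(\log n)$. In
particular, $\delta(n)$ and $\gamma(n)$ are of the form
$n^{(1+o(1))\log n/(2\log m)}$.
\end{theorem}

\begin{corollary}\label{cor:order}
The automaton $J_m$ and the monoid $\Sm$ have intermediate growth, and
\[
[\delta]=[\gamma]=[\Phi]<\Bigl[n^{\frac{\log n}{2\log m}}\Bigr].
\]
\end{corollary}

\subsection{The properties of $\{J_m,\ m\ge2\}$}

Write $\gamma_m$ for $\gamma$ when $m$ varies. The two assertions on $\gamma_m$
in \cite[Theorem~2.8]{RS} are unaffected by the correction. (The third item of
that theorem concerns another automaton, over an infinite alphabet, which we do
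not discuss.)

\begin{corollary}\label{cor:sequence}
The growth orders $[\gamma_m]$ strictly decrease with $m$. For every fixed $n$,
$\gamma_m(n)\to(n+1)(n+2)/2$ as $m\to\infty$.
\end{corollary}

\section{Preliminaries}\label{sect:prelim}

We write $\N=\{0,1,2,\dots\}$. Constants implied by $O(\cdot)$ may depend on $m$.

\subsection{Growth functions}

As in \cite{RS}, $\alpha\preceq\beta$ means that $\alpha(n)\le C_1\beta(C_2n)$
for some positive integers $C_1,C_2$ and all large $n$. The \emph{growth order}
$[\alpha]$ is the class of all $\beta$ with $\alpha\preceq\beta\preceq\alpha$,
and $\preceq$ induces a partial order on these classes. A growth order is
\emph{intermediate} if it lies strictly between $[n^r]$ and $[\exp n]$ for every
$r>0$.

\subsection{Mealy automata and semigroups}

The \emph{growth function} of a Mealy automaton assigns to $n$ the number of
states of its minimized $n$-th power, that is, the number of distinct
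transformations which are products of $n$ states. The \emph{length} of a monoid
element is the least length of a word representing it. A rewriting system is
\emph{complete} if its rules hold in the monoid, rewriting always terminates,
and each element is represented by exactly one word to which no rule applies.

\section{Semigroup $\Sm$}\label{sect:semigroup}

\subsection{Semigroup relations}

Identify an infinite word $x_0x_1\dots$ with the element $\sum x_im^i$ of the
ring $Z$ of $m$-adic integers. Thus $m^kZ$ consists of the words beginning with
$k$ zeros. Let $d(x)$ be obtained from $x$ by replacing its first non-zero digit
by $0$, and let $d(0)=0$.

By \eqref{eq:automaton}, both $f_0$ and $f_1$ turn the initial run of digits
$m-1$ into zeros. The next digit, if there is one, is increased by $f_1$ and set
to zero by $f_0$. Hence
\[
f_1(x)=x+1,\qquad f_0(x)=d(x+1),\qquad g_a(x)=d(x+a).
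\]
Adding an element of $m^kZ$ does not change the first $k$ digits, so
\begin{equation}\label{eq:d}
d(y+a)=y+d(a)\qquad(y\in m^kZ,\ a\notin m^kZ).
\end{equation}
In particular,
\begin{equation}\label{eq:fix}
g_{pm^k}(y)=d(y+pm^k)=y\qquad(y\in m^{k+1}Z,\ 1\le p<m).
\end{equation}

A \emph{$k$-chain} is a word $g_{a_{k-1}}\cdots g_{a_1}g_{a_0}$ in which
$m^i\mid a_i$ for all $i$. The $0$-chain is the empty word.

\begin{lemma}\label{lem:image}
Every $k$-chain maps $Z$ onto $m^kZ$.
\end{lemma}

\begin{proof}
Adding $a_i$ permutes $m^iZ$. The map $d$ sends $m^iZ$ into $m^{i+1}Z$, and it
does so surjectively by \eqref{eq:fix}.
\end{proof}

\begin{proposition}\label{prop:hold}
The rules \eqref{eq:rules} hold in $\Sm$. In particular, so do the relations
$R_A(k,p)$ and $R_B(k)$.
\end{proposition}

\begin{proof}
The word $w$ in \eqref{eq:rules} is a $(k+1)$-chain. So $f_1^{qm^{k+1}}w$ takes
values in $m^{k+1}Z$, and \eqref{eq:fix} applies. For $w=v_k$, the choice $q=0$
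gives $R_A(k,p)$, and $p=q=1$ gives $R_B(k)$.
\end{proof}

\begin{proposition}\label{prop:derive}
The rules \eqref{eq:rules} hold in the abstract monoid $M$ defined by all the
relations $R_A(k,p)$ and $R_B(k)$.
\end{proposition}

\begin{proof}
As a substitute for the maps with values in $m^kZ$, consider the sets
\[
I_k=\{s\in M:\ g_{m^i}s=s\text{ for }0\le i<k\},\qquad
M=I_0\supseteq I_1\supseteq\cdots.
\]
If $s\in I_{k+1}$, then $v_ks=s$. Multiplying $R_A(k,p)$ and $R_B(k)$ by $s$ on
the right, we get
\begin{equation}\label{eq:I}
g_{pm^k}s=s,\qquad g_{m^k}f_1^{m^{k+1}}s=f_1^{m^{k+1}}s\qquad(s\in I_{k+1}).
\end{equation}

First, $f_1^{m^k}I_k\subseteq I_k$. This is trivial for $k=0$. If it holds for
$k$ and $s\in I_{k+1}$, then $f_1^{m^{k+1}}s$ lies in $I_k$, and so in $I_{k+1}$
by \eqref{eq:I}.

Second, $g_aI_k\subseteq I_{k+1}$ whenever $m^k\mid a$. Indeed, let $s\in I_k$
and $0\le i\le k$. Then $s'=f_1^{a-m^i}s\in I_i$ by the first inclusion. Hence
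$g_as=g_{m^i}s'=v_is'$, and by $R_A(i,1)$ this element is fixed under left
multiplication by $g_{m^i}$.

Consequently every $(k+1)$-chain $w$ lies in $I_{k+1}$, and so does
$s=f_1^{qm^{k+1}}w$. For this $s$ the first equality of \eqref{eq:I} is the rule
\eqref{eq:rules}.
\end{proof}

\subsection{Reducing of semigroup words}

Cutting a word over $\{f_0,f_1\}$ before each letter $f_0$, we write it uniquely
as
\begin{equation}\label{eq:word}
f_1^c\,g_{a_{k-1}}\cdots g_{a_1}g_{a_0},\qquad c,k\ge0,\quad a_i\ge1.
\end{equation}
The word is \emph{normal} if its blocks form a chain, that is, if $m^i\mid a_i$
for all $i$.

\begin{proposition}\label{prop:reduce}
The rules \eqref{eq:rules} reduce every word to a normal word.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:word} is not normal, and take the least $j$ with
$m^j\nmid a_j$. Then $a_j=pm^i+qm^{i+1}$ with $i<j$, $1\le p<m$ and $q\ge0$, so
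$g_{a_j}=g_{pm^i}f_1^{qm^{i+1}}$. By the minimality of $j$, the $i+1$ blocks
immediately to the right of $g_{a_j}$ form an $(i+1)$-chain. The last of them
begins with $f_0=g_1$, so a rule applies. Every rule shortens the word, and
therefore the process ends.
\end{proof}

\subsection{Normal form}

The following proposition is the main step.

\begin{proposition}\label{prop:unique}
Distinct normal words define distinct transformations of $Z$.
\end{proposition}

\begin{proof}
If $x$ is an integer with $0\le x<m^N-1$ and $f\in\{f_0,f_1\}$, then
$0\le f(x)\le x+1$ and, by \eqref{eq:d}, $f(m^N+x)=m^N+f(x)$. Applying this
letter by letter, we obtain
\begin{equation}\label{eq:far}
u(m^N)=m^N+u(0)\quad\text{for every word $u$ of length less than $m^N$.}
\end{equation}

Let two normal words define the same transformation. Write them as $tw$ and
$t'w$, where $w$ consists of as many common final blocks as possible, say $j$ of
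them. By Lemma~\ref{lem:image}, $t$ and $t'$ agree on $m^jZ$. If both are powers
of $f_1$, then evaluation at $0$ shows that they are the same word, as required.

Otherwise we may assume by symmetry that the last block of $t$ is $g_a$, while
$t'$ either is a power of $f_1$ or has last block $g_{a'}$ with $a'>a$. Since
$m^j\mid a$, the two points
\[
-a\qquad\text{and}\qquad m^N-a
\]
lie in $m^jZ$ for large $N$. The block $g_a$ sends both to $0$, so $t$ takes
equal values at them. But $t'$ takes different values. This is clear if $t'$ is
a power of $f_1$. In the remaining case $t'=uf_1^a$ for some word $u$, and the
values $u(0)$ and $u(m^N)$ differ for large $N$ by \eqref{eq:far}. This is a
contradiction.
\end{proof}

By Propositions~\ref{prop:hold}, \ref{prop:reduce} and~\ref{prop:unique}, every
element of $\Sm$ is represented by exactly one normal word. As the rules shorten
words, it is the shortest word representing that element.

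\subsection{Proof of Theorem~\ref{th:semigroup}}

\begin{proof}[Proof of Theorem~\ref{th:semigroup}]
\emph{Presentation.} Proposition~\ref{prop:hold} gives a surjective homomorphism
$M\to\Sm$. By Propositions~\ref{prop:derive} and~\ref{prop:reduce}, every element
of $M$ is represented by a normal word. So the homomorphism is injective by
Proposition~\ref{prop:unique}.

\emph{Independence.} For each relation we construct an action which violates
that relation only. Fix $k$, and let $T=m^k\N\setminus m^{k+1}\N$. Take any map
$D:\N\to\N$ which equals $d$ outside $T$ and sends $T$ into $m^{k+1}\N$. Let the
letters act on $\N$ by $f_1(x)=x+1$ and $f_0(x)=D(x+1)$.

We still have $D(m^i\N)\subseteq m^{i+1}\N$, and hence
$v_i(\N)\subseteq m^{i+1}\N$, for all $i$. By \eqref{eq:fix}, in this action
\begin{align*}
R_A(i,p)\text{ holds}&\iff D=d\text{ on }pm^i+v_i(\N),\\
R_B(i)\text{ holds}&\iff D=d\text{ on }m^i+m^{i+1}+v_i(\N).
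\end{align*}
For $i\ne k$ these sets do not meet $T$, so the relations hold. Moreover
$0\in v_k(\N)$, because $m^{k+1}-m^k$ is fixed by each $g_{m^i}$ with $i<k$ and
is sent to $0$ by $g_{m^k}$. We now choose $D$ in two ways.
\begin{itemize}
\item Let $D(pm^k)=m^{k+1}$, and $D=d$ elsewhere. The point $pm^k$ lies in the
set attached to $R_A(k,p)$ and in none of the other sets. So only $R_A(k,p)$
fails.
\item Let $D$ round each element of $T$ down to a multiple of $m^{k+2}$. Then
$v_k(\N)\subseteq D(m^k\N)\subseteq m^{k+2}\N$, so all $R_A(k,p)$ hold. The
relation $R_B(k)$ fails, since $D(m^k+m^{k+1})=0\ne d(m^k+m^{k+1})$.
\end{itemize}
Thus no relation follows from the others. If a monoid is finitely presented,
then any set of its defining relations on finitely many generators contains a
finite defining subset. Hence $\Sm$ is not finitely presented.

\emph{Word problem.} Read a word from right to left, keeping the normal form
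$f_1^cw$ of the part already read, where $w$ is a $k$-chain. The letter $f_1$
changes it to $f_1^{c+1}w$. The letter $f_0$ changes it to $g_{c+1}w$ if
$m^k\mid c+1$. Otherwise it changes it to $f_1^{d(c+1)}w$, by
Lemma~\ref{lem:image} and \eqref{eq:d}. With numbers stored in base $m$, each
step takes $O(\log n)$ digit operations. It remains to compare two normal words.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rules}]
The rules hold in $\Sm$ and shorten words. Some rule applies to every word which
is not normal. No rule applies to a normal word, since it is a shortest
representative of its element. Finally, each element has exactly one normal
word.
\end{proof}

\section{Growth of $J_m$ and $\Sm$}\label{sect:growth}

\subsection{Growth series}

\begin{proof}[Proof of Theorem~\ref{th:series}]
Since $e$ is a state, the products of $n$ states are exactly the elements of
length at most $n$. So $\gamma$ is the growth function of $J_m$. Next,
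$\delta(n)$ counts the normal words \eqref{eq:word} with
$c+a_0+\dots+a_{k-1}=n$. For fixed $k$, the choice of $c$ contributes the factor
$1/(1-X)$ to the series, and the choice of $a_i$ contributes
$X^{m^i}/(1-X^{m^i})$. Passing from $\delta$ to its partial sums $\gamma$
divides the series by $1-X$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:arith}}

A normal word of given length is determined by its chain, so
\begin{equation}\label{eq:count}
\delta(n)\text{ is the number of chains of length at most }n.
\end{equation}
Thus $\delta(n)-\delta(n-1)$ counts the chains of length $n$, which is the first
assertion. The map
\[
g_{a_{k-1}}\cdots g_{a_1}g_{a_0}\longmapsto g_{a_{k-1}/m}\cdots g_{a_1/m}
\]
is a bijection from the chains of length $n+1$ to the chains of length at most
$n/m$, because $a_0\ge1$ is recovered from the total length. This proves
\eqref{eq:rec}. Summing \eqref{eq:rec} over the arguments $0,1,\dots,m(n+1)-1$
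gives \eqref{eq:sum}. \qed

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{th:estimates}]
For $j\ge1$ and $z>0$, the number $V_j(z)$ is the volume of the simplex
\[
P_j(z)=\{x\in\mathbb{R}_{>0}^{\,j}:\ x_0+mx_1+\dots+m^{j-1}x_{j-1}\le z\}.
\]
To each $j$-chain of length at most $n$, with $a_i=p_im^i$, attach the unit cube
$\prod_i(p_i-1,p_i]$. These cubes are disjoint and lie in $P_j(n)$. Rounding
coordinates up shows that they cover $P_j(n-2m^{j-1})$, since
$1+m+\dots+m^{j-1}\le2m^{j-1}$. As $m^{k-1}\le n/k$, \eqref{eq:count} yields
\[
(1-2/k)^k\,V_k(n)\le\delta(n)\le\sum_{j\ge0}V_j(n).
\]
The factor on the left increases with $k$ and equals $1/27$ at $k=3$. The ratio
$V_j(n)/V_{j-1}(n)=n/(jm^{j-1})$ is at least $1$ for $j=k$ and at least $2$ for
$j<k$. It is less than $1$ for $j=k+1$ and less than $1/2$ for $j>k+1$. So the
terms on either side of $V_k(n)$ sum to at most $2V_k(n)$, and
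\eqref{eq:bounds} follows.

The choice of $k$ gives $\log(n/k)=k\log m+O(1)$. Since
$\log k!=k\log k+O(k)$, we obtain
\[
\log\delta(n)=k\log\frac nk-\frac{k^2}2\log m+O(k)=\frac{k^2}2\log m+O(k).
\]
Also $k/\log n\to1/\log m$, whence $k\log m=\log n-\log\log n+O(1)$. Therefore
\[
\log\delta(n)=\frac{(\log n-\log\log n)^2}{2\log m}+O(\log n)
=\log\Phi(n)+O(\log n).
\]
By \eqref{eq:count} the function $\delta$ is non-decreasing. Hence
$\delta(n)\le\gamma(n)\le(n+1)\delta(n)$, and the same estimate holds for
$\log\gamma(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
For a fixed positive integer $C$,
\[
\log\Phi(Cn)=\log\Phi(n)+\Bigl(\frac{\log C}{\log m}+o(1)\Bigr)\log n .
\]
If $C$ is large enough, this increment exceeds the error $O(\log n)$ in
Theorem~\ref{th:estimates}. Then $\gamma(n)\le\Phi(Cn)$ and
$\Phi(n)\le\gamma(Cn)$ for large $n$, and likewise for $\delta$. So
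$[\delta]=[\gamma]=[\Phi]$. This order is intermediate, since
$\log\Phi(n)/\log n\to\infty$ and $\log\Phi(n)/n\to0$. Finally, for every fixed
$C$,
\begin{equation}\label{eq:gap}
\frac{\gamma(Cn)}{n^{\log n/(2\log m)}}
=n^{-\frac{\log\log n}{\log m}+O_C(1)}\longrightarrow0,
\end{equation}
which gives the strict inequality.
\end{proof}

\section{The properties of $\{J_m,\ m\ge2\}$}\label{sect:sequence}

\begin{proof}[Proof of Corollary~\ref{cor:sequence}]
By Theorem~\ref{th:estimates}, $\log\gamma_m(Cn)/\log^2n\to1/(2\log m)$ for
every fixed $C$. Hence $\gamma_{m+1}(Cn)/\gamma_m(n)\to0$, and
$[\gamma_{m+1}]<[\gamma_m]$. If $n\le m$, the chains of length at most $n$ are
the empty word and $g_1,\dots,g_n$. So $\delta(n)=n+1$ and
$\gamma_m(n)=(n+1)(n+2)/2$ for all $n\le m$.
\end{proof}

\section{Final remarks}\label{sect:final}

By \eqref{eq:gap} and the inequality $\delta\le\gamma$, the estimates of
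\cite[Theorem~2.6]{RS} fail whether the sign $\sim$ is read as equality of
growth orders or as convergence of the ratio to $1$. By
Theorem~\ref{th:estimates}, they hold in both senses once each side is replaced
by its logarithm. The discrepancy is visible for moderate $n$. For $m=2$ and
$n=2^{10}$ we have $k=8$, and \eqref{eq:bounds} gives
$\delta(n)\le5\cdot2^{52}/8!=2^{50}/2016$, whereas
$n^{\log n/(2\log2)}=2^{50}$.

The qualitative conclusion of \cite{RS} stands: the automata $J_m$ realize
infinitely many intermediate growth orders below $[\exp\sqrt n]$.

\begin{thebibliography}{99}

\bibitem{BR} L. Bartholdi and I. I. Reznykov, \emph{A Mealy machine with
polynomial growth of irrational degree}, Internat. J. Algebra Comput.
\textbf{18} (2008), 59--82.

\bibitem{BRS} L. Bartholdi, I. I. Reznykov and V. I. Sushchansky, \emph{The
smallest Mealy automaton of intermediate growth}, J. Algebra \textbf{295}
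(2006), 387--414.

\bibitem{BegedDov} A. G. Beged-Dov, \emph{Lower and upper bounds for the number
of lattice points in a simplex}, SIAM J. Appl. Math. \textbf{22} (1972),
106--108.

\bibitem{BST} V. V. Belyaev, N. F. Sesekin and V. I. Trofimov, \emph{Growth
functions of semigroups and loops} (Russian), Ural. Gos. Univ. Mat. Zap.
\textbf{10} (1977), 3--8.

\bibitem{deBruijn} N. G. de Bruijn, \emph{On Mahler's partition problem}, Indag.
Math. \textbf{10} (1948), 210--220.

\bibitem{Grigorchuk} R. I. Grigorchuk, \emph{Degrees of growth of finitely
generated groups and the theory of invariant means} (Russian), Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Knuth} D. E. Knuth, \emph{An almost linear recurrence}, Fibonacci
Quart. \textbf{4} (1966), 117--128.

\bibitem{Mahler} K. Mahler, \emph{On a special functional equation}, J. London
Math. Soc. \textbf{15} (1940), 115--123.

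\bibitem{Milnor} J. Milnor, \emph{Problem 5603}, Amer. Math. Monthly \textbf{75}
(1968), 685--686.

\bibitem{Reznykov} I. I. Reznykov, \emph{On composite and non-monotonic growth
functions of Mealy automata}, arXiv:math/0506303.

\bibitem{RS} I. I. Reznykov and V. I. Sushchansky, \emph{On the $3$-state Mealy
automata over an $m$-symbol alphabet of growth order $[n^{\log n/2\log m}]$},
arXiv:math/0603015 (2006).

\end{thebibliography}

\end{document}
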